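\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\P{\mathbb{P}}
\def\E{\mathbf{E}}
\def\R{\mathbb{R}}
\def\I{\mathbb{I}}
\def\M{\mathcal{M}}
\def\F{\mathcal{F}}

\begin{document}

\title{A short proof of the exact bound for the probability\\ that a martingale visits an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D_n(x)$ be the largest probability with which a martingale that starts at $0$ and has differences bounded by $1$ can visit $[x,\infty)$ in $n$ steps. We give a short proof of Dzindzalieta's theorem, which identifies a maximizing random walk, and hence $D_n(x)$, for every real $x$. The main step is a single induction in which one dominating line is built from two earlier ones. No convexity or differentiability of $D_n$ is needed. The proof also covers super-martingales.
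\end{abstract}

\section{Introduction and results}

Let $\M$ denote the class of martingales $M_j=X_1+\dots+X_j$, $M_0=0$, with $|X_j|\le 1$, relative to an arbitrary filtration $(\F_j)$. This note concerns the extremal problem
\begin{equation}\label{problem}
D_n(x)=\sup_{M\in\M}\P\Big\{\max_{0\le j\le n}M_j\ge x\Big\},\qquad x\in\R .
\end{equation}
For integer $x$, Bentkus \cite{Ben01} showed that the simple random walk stopped at $x$ is a maximizer. Dzindzalieta \cite{Dzi09,Dzi13} solved \eqref{problem} for all real $x$. His walk tries to bring the distance to the target to an integer with the parity of the number of steps left. Our purpose is a simpler proof that this walk is optimal.

We first define the walk. Write $k\equiv n$ if $k$ is an integer of the same parity as $n$. Suppose that the distance to the target is $y>0$ and that $n+1$ steps remain. The distance after the next step is the random variable $Y_n(y)$ which has \emph{mean $y$} and takes the following two values:
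\begin{equation}\label{rule}
\begin{array}{ll}
y-1\ \text{ and }\ y+1, &\text{if $y$ is an integer};\\[2pt]
k\ \text{ and }\ y+1, &\text{if } k<y<k+1,\ k\equiv n;\\[2pt]
\max\{y-1,0\}\ \text{ and }\ k,\quad &\text{if } k-1<y<k,\ k\equiv n.
\end{array}
\end{equation}
This is the rule in the recursion of \cite[Section 3]{Dzi13}, with two of its four cases joined in the last line. For $y\le0$ put $Y_n(y)=y$.

Given $n$ and $x$, let $\rho_0=x,\rho_1,\dots,\rho_n$ be the Markov chain which at time $j$ moves from $y$ to $Y_{n-j-1}(y)$. Then $M^x_j=x-\rho_j$ belongs to $\M$, and it stops on reaching $[x,\infty)$. Denote its probability of success by
\[
V_n(x)=\P\{M_n^x\ge x\}.
\]

\begin{theorem}[{\cite[Theorem 1]{Dzi13}}]\label{main}
For every $x\in\R$ and $n=0,1,2,\dots$,
\[
D_n(x)=\P\Big\{\max_{0\le j\le n}M^x_j\ge x\Big\}=\P\{M^x_n\ge x\}.
\]
\end{theorem}

The theorem gives the explicit formulas of \cite{Dzi13}. Clearly $D_n(x)=1$ for $x\le0$ and $D_n(x)=0$ for $x>n$. Let $R_j$ be the simple symmetric random walk. At an integer $k\ge0$ the value of $D_n$ is
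\[
B(n,k)=\P\Big\{\max_{0\le j\le n}R_j\ge k\Big\}=\P\{R_n\ge k\}+\P\{R_n>k\}.
\]
Now let $x=m+\alpha\in(0,n)$, where $m$ is an integer and $0<\alpha<1$. For odd $m+n$,
\begin{equation}\label{odd}
D_n(x)=\sum_{i=0}^{(n-m-1)/2}\frac{\alpha^i}{(1+\alpha)^{i+1}}\,B(n-i-1,m+i).
\end{equation}
For even $m+n$, with $r=(1-\alpha)/(2-\alpha)$,
\begin{equation}\label{even}
\begin{split}
D_n(x)={}&\sum_{i=0}^{m-1}\frac{r^i}{2-\alpha}\,B(n-i-1,m-i+1)\\
&+r^m\big(1-\alpha+\alpha B(n-m-1,1)\big).
\end{split}
\end{equation}

The classical estimate in this problem is $D_n(x)\le\exp\{-x^2/(2n)\}$ for $x>0$, due to Hoeffding \cite{Hoe63}. Kato \cite{Kat19} obtained exact one-sided and two-sided bounds at integer levels. For real levels, essentially the walk \eqref{rule} already appears in a 2003 manuscript of Hayes \cite{Hay03}, as the ``truncated coin flips'' martingale. Its abstract reports a proof of optimality by retrograde analysis, and also essential uniqueness. We have seen only that abstract, so the comparison of proofs below is with \cite{Dzi13}.

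As in \cite{Dzi13}, which builds on the inductive method of \cite{Ben01}, we bound the effect of an arbitrary step by a line that dominates $V_n$ on $[x-1,x+1]$. The difficulty is to show that this line exists. In \cite{Dzi13} that takes a lemma on second derivatives, an induction for piecewise convexity and smoothness, a further induction for three chord inequalities, and an analysis of the possible contact points in four cases. The new observation here is that \emph{the existence of the lines is itself a sufficient induction hypothesis}. The line at $x$ comes from the lines at the two points to which the walk jumps from $x$. Thus Lemma~\ref{lines} below replaces all four steps.

\subsection{The case of super-martingales}

Let $\mathcal{SM}$ be defined like $\M$, but with the weaker condition $\E(X_j\mid\F_{j-1})\le0$. The same lines give the following extension.

\begin{theorem}[{\cite[Theorem 2]{Dzi13}}]\label{super}
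The supremum in \eqref{problem} does not change if $\M$ is replaced by $\mathcal{SM}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, $V_n=D_n$ is non-increasing. Each line of Lemma~\ref{lines} agrees with $V_n$ at two distinct points (remark (a) in Section~\ref{proofs}), so it is non-increasing too. Now use the last assertion of Theorem~\ref{verify} and the inclusion $\M\subset\mathcal{SM}$.
\end{proof}

\section{Dominating lines imply maximal inequalities}

For $n\ge0$ and $x>0$, call an affine function $L$ an \emph{$n$-line at $x$} if
\begin{equation}\label{line}
L(x)=V_{n+1}(x)\qquad\text{and}\qquad L\ge V_n\ \text{ on }[x-1,x+1].
\end{equation}
The next statement is the standard verification argument of gambling theory; compare \cite{DS65,BN14}. It uses only that the $V_n$ are Borel functions with values in $[0,1]$ which equal $1$ on $(-\infty,0]$.

\begin{theorem}\label{verify}
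Suppose that an $n$-line at $x$ exists for all $n\ge0$ and $x>0$. Then
\[
\P\Big\{\max_{0\le j\le n}M_j\ge x\Big\}\le V_n(x)
\]
for all $M\in\M$, $n\ge0$ and $x\in\R$. If the lines are non-increasing, this also holds for $M\in\mathcal{SM}$.
\end{theorem}

\begin{proof}
Let $L$ be an $i$-line at $y>0$ and let $|X|\le1$. If $\E X=0$, or if $\E X\le0$ and $L$ is non-increasing, then
\[
\E V_i(y-X)\le L(y-\E X)\le L(y)=V_{i+1}(y).
\]
Put $\tau=\inf\{j:M_j\ge x\}$ and $Z_j=V_{n-j}(x-M_{j\wedge\tau})$. On $\{\tau>j\}$, apply the inequality above to the conditional law of $X_{j+1}$ given $\F_j$. On $\{\tau\le j\}$ we have $Z_{j+1}=Z_j=1$. Hence $(Z_j)_{j\le n}$ is a super-martingale, and $\P\{\tau\le n\}\le\E Z_n\le V_n(x)$.
\end{proof}

\section{Proofs}\label{proofs}

By the definition of the walk,
\begin{equation}\label{rec}
V_0(x)=\I\{x\le0\},\qquad V_{n+1}(x)=\E V_n(Y_n(x)).
\end{equation}
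A simple random walk started at $k$ can be at $0$ only at times with the parity of $k$. This gives an identity also used in \cite{Dzi13}:
\begin{equation}\label{parity}
V_{n+1}(k)=V_n(k)\qquad\text{for }k\equiv n .
\end{equation}
Let $x=k+\sigma t$, where $k\equiv n$, $\sigma=\pm1$ and $0\le t\le1$. If $k\ge0$ and $x+\sigma\ge0$, then
\begin{equation}\label{chord}
V_{n+1}(x)=\frac{V_n(k)+t\,V_n(x+\sigma)}{1+t}.
\end{equation}
This is \eqref{rec} for $t>0$ and \eqref{parity} for $t=0$.

We make two remarks on the definition \eqref{line}.

\begin{itemize}
\item[(a)] \emph{An $n$-line $L$ at $x$ agrees with $V_n$ at both values of $Y_n(x)$, and at every $k\equiv n$ in $[x-1,x+1]$.} Indeed, $(L-V_n)(Y_n(x))$ is non-negative and has mean $L(x)-V_{n+1}(x)=0$. Each such $k$ is either a value of $Y_n(x)$ or equal to $x$, and in the latter case \eqref{parity} applies.

\item[(b)] \emph{It suffices to check the inequality in \eqref{line} at non-negative points.} Indeed, negative points occur only if $x<1$. Then $L(0)\ge1\ge L(x)$, so $L\ge1$ on $(-\infty,0]$.
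\end{itemize}

\begin{lemma}\label{lines}
For every $n\ge0$ and $x>0$ there is an $n$-line at $x$.
\end{lemma}

\begin{proof}
For $n=0$, take $L(y)=1-y/(1+x)$ if $x\le1$, and $L=0$ if $x>1$. Let $n\ge1$, and assume that $(n-1)$-lines exist at all positive points.

If $n$ is odd, the case $0<x<1$ reduces to $x=1$. Indeed, by (a) an $n$-line at $1$ agrees with $V_n$ at $0$ and $1$. These are the values of $Y_n(x)$, so by \eqref{rec} and (b) it is an $n$-line at $x$ as well.

In all other cases write
\[
x=k+\sigma t,\qquad k\equiv n,\quad -1<x-k\le1,\quad t=|x-k|,
\]
with $\sigma=1$ if $t=0$. Then $k\ge0$, and $\sigma=-1$ occurs only if $k\ge2$. So $k+\sigma$ and $x+\sigma$ are positive, and \eqref{chord} holds. We shall show that the line through the graph of $V_n$ at $k$ and $x+\sigma$ is an $n$-line at $x$.

\medskip\noindent\textbf{The two earlier lines.}
Let $L_0$ be an $(n-1)$-line at $k$, or at $1/2$ if $k=0$. Subtract it and use the coordinate $u$ given by $y=k+\sigma u$:
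\[
f(u)=(V_{n-1}-L_0)(k+\sigma u),\qquad g(u)=(V_n-L_0)(k+\sigma u).
\]
Since the step $Y_{n-1}$ preserves the mean, \eqref{rec} says that $g(u)$ is the average of $f$ after this step from $u$. The points $y\equiv n-1$, at which the step aims, correspond to odd integers $u$. We have
\begin{equation}\label{first}
f\le0\ \text{ on }[-1,1],\qquad f(1)=0,\qquad g(0)=0 .
\end{equation}
For $k\ge1$ this follows from \eqref{line} and (a). For $k=0$, the index $n-1$ is odd, so (a) gives $L_0(0)=1\ge V_{n-1}(1)=L_0(1)$. Thus $L_0\ge1$ on $[-1,0]$, and \eqref{first} holds again.

Let $L_1$ be an $(n-1)$-line at $x+\sigma$, that is, at $u=1+t$. By (a), it too agrees with $V_{n-1}$ at $u=1$. Hence $(L_1-L_0)(k+\sigma u)=c(u-1)$ for some constant $c$, and \eqref{line} becomes
\begin{equation}\label{second}
f(u)\le c(u-1)\ \text{ on }[t,t+2],\qquad g(1+t)=ct .
\end{equation}
By \eqref{parity}, $g(1)=f(1)=0$. The step from the positive integer $k+\sigma$ is $\pm1$, so
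\[
0=2g(1)=f(0)+f(2)\le c .
\]

\medskip\noindent\textbf{The new line.}
Put $q=t/(1+t)$ and define $L$ by $(L-L_0)(k+\sigma u)=qcu$. Since $g(0)=0$ and $g(1+t)=ct$, the line $L$ agrees with $V_n$ at $k$ and $x+\sigma$. Therefore $L(x)=V_{n+1}(x)$ by \eqref{chord}. It remains to show that
\[
g(u)\le qcu\qquad\text{for }t-1\le u\le t+1 .
\]
\begin{itemize}
\item Let $1<u\le1+t$. The step from $u$ ends in $[1,u+1]\subset[t,t+2]$. By \eqref{second}, $g(u)\le c(u-1)\le qcu$.

\item Let $0\le u\le1$. We know that $g(0)=g(1)=0$, and for $0<u<1$ the step ends in $[u-1,1]\subset[-1,1]$. By \eqref{first}, $g(u)\le0\le qcu$.

\item Let $t-1\le u<0$. By (b) we may assume that $k\ge1$. Apply \eqref{chord} with $n-1$, $k-\sigma$, $1+u$ in place of $n$, $k$, $t$. Together with \eqref{first} and \eqref{second} it gives
\[
g(u)=\frac{f(-1)+(1+u)f(1+u)}{2+u}\le\frac{1+u}{2+u}\,cu\le qcu .
\]
The last inequality holds because $1+u\ge t$ and $cu\le0$.\qedhere
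\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{lines} and Theorem~\ref{verify} give $D_n(x)\le V_n(x)$. The martingale $M^x\in\M$ stops on reaching $[x,\infty)$, so it visits this interval exactly when $M_n^x\ge x$. That event has probability $V_n(x)$.
\end{proof}

\begin{proof}[Proof of \eqref{odd} and \eqref{even}]
Condition on the first time at which the distance is an integer. From then on the walk is simple.

If $m+n$ is odd, then until that time the distance goes from $x+i$ to $m+i$ with probability $1/(1+\alpha)$, and to $x+i+1$ otherwise. After landing at $m+i$ it has $n-i-1$ steps left, so success requires $i\le(n-m-1)/2$. This gives \eqref{odd}.

If $m+n$ is even, then for $i<m$ the distance goes from $x-i$ to $m-i+1$ with probability $1/(2-\alpha)$, and to $x-i-1$ with probability $r$. With probability $r^m$ it arrives at $\alpha$ with $n-m$ steps left. From there it goes to $0$ or $1$ with probabilities $1-\alpha$ and $\alpha$. This gives \eqref{even}.
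\end{proof}

\end{document}
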